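\documentclass[12pt]{article}
\usepackage{natbib,amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Vk}{\mathcal V_\kappa}
\newcommand{\ex}{\mathrm{exp}}
\newcommand{\qed}{\hfill$\square$}

\newtheorem{definition}{{\bf Definition}}
\newtheorem{theorem}{{\bf Theorem}}
\newtheorem{corollary}{{\bf Corollary}}
\newtheorem{proposition}{{\bf Proposition}}

\begin{document}

\centerline{\large\bf Which Residual--Based $R^2$ Coefficients}
\centerline{\large\bf Are Maximized by the True Survival Model?}

\vskip 0.3in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf ABSTRACT}:
Chauvel and O'Quigley showed that, with one covariate, the limit of an $R^2$ coefficient built from Schoenfeld residuals is largest at the true time--varying regression effect. They conjectured the same for the prognostic index of several covariates. We disprove the conjecture and determine what takes its place. We compute the supremum of the limit and all of its maximizers. The true effect is never the only maximizer. It is not even a local maximizer in any non--null proportional hazards model with bounded fixed covariates and independent censoring, and no other index--based estimator of the same explained variation removes the defect. We then obtain the univariate theorem in every dimension for two modified coefficients. One of them uses only the residuals of the prognostic index. Up to a monotone transformation, it is the only non--constant ratio of smooth sums of these residuals that is always maximized at the truth. Both coefficients satisfy a finite--sample inequality over all effects of bounded variation, and their maximizers attain the minimax rate $n^{-1/3}$.

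\vskip 0.19in {\noindent\it Key words}: Explained variation; Model selection; Prognostic index; Proper scoring rule; Schoenfeld residuals; Time--varying coefficient.

\section{INTRODUCTION}

\subsection{Motivation}

A simple way to build a survival model is to read a few plausible shapes for the regression effect $\beta(t)$ from a residual plot, fit each of them, and keep the one with the largest $R^2$. This procedure was proposed by \citet{CO}. It rests on their Theorems 2 and 3: with a single covariate, the limit of $R^2$ is maximal at the true effect, and maximizing it over a finite list picks the member closest to the truth.

Prognostic studies nearly always involve several covariates. The coefficient is then computed from the residuals of the prognostic index, and Chauvel and O'Quigley conjectured that their Theorem 2 carries over. Our purpose is to settle this question and to give the procedure a valid basis in any dimension.

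\subsection{Background}

The coefficient is due to \citet{OF} and uses the residuals of \citet{Sch}. \citet{CO} extended it to time--varying effects and gave the formula for its multivariate limit, equation (\ref{rho}) below. The latest version of the maximization theorem known to us, in \citet{DO}, is still for one covariate and a finite set of candidates, and gives no rate. A different family of measures is based on the partial likelihood \citep{OXS}.

Being maximized at the truth is the defining property of a proper scoring rule \citep{GR}. It is well known that squared error in a fixed metric is proper for a mean, and our first modified coefficient uses this fact. The second uses an exponential loss that comes from graphical models. It was introduced by \citet{VMLC}, and \citet{SSW} showed that it identifies the parameter of an exponential family whose sufficient statistic is centered under the uniform law. Here the uniform law is that on the risk set. Our uniqueness theorem is in the spirit of the characterizations of local scoring rules by \citet{Ber} and \citet{PDL}, but concerns a different class of rules. The rate $n^{-1/3}$ is familiar from regression under a total variation constraint \citep{MvdG}, and we obtain it by standard empirical process methods.

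Section 2 gives a uniform law of large numbers for sums of residuals, with no homoscedasticity assumption. Section 3 contains the main results. Theorems \ref{thmax}--\ref{thnone} show exactly when the conjecture fails, and by how much. Theorems \ref{thpos}--\ref{thrate} give the corrected statement, its uniqueness and its optimal rate. Section 4 works out two examples. All proofs are in the appendices.

\subsection{Notation}

We observe $n$ independent copies $(X_i,\delta_i,Z_i)$ of $(X,\delta,Z)$ over a finite period $[0,\tau]$. Here $X=\min(T,C,\tau)$ and $\delta=I(X=T)$, where $T$ is the failure time and $C$ the censoring time. The covariate $Z(t)\in\R^p$ is left--continuous with right--hand limits, and $Y(t)=I(X\ge t)$. The observed failure times are $t_1<\dots<t_{k_n}$, and $\mathcal Z(t_i)$ is the covariate value of the subject failing at $t_i$. The Euclidean norm of a vector or matrix is $|\cdot|$.

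A \emph{candidate} is a bounded measurable function $\alpha:[0,\tau]\to\R^p$. We write $\Vk$ for the set of candidates with $\sup_t|\alpha(t)|\le\kappa$ whose components have total variation at most $\kappa$.

\section{MODEL--BASED RESIDUAL SUMS}

Throughout, the counting process $I(X\le t,\delta=1)$ has intensity
\begin{equation}\label{model}
Y(t)\lambda_0(t)\exp\{\beta(t)^TZ(t)\}
\end{equation}
in a filtration to which $Y$ and $Z$ are adapted. The baseline $\lambda_0$ is integrable and $\beta$ is bounded and measurable. For $a\in\R^p$, let $E_a(Z|t)$ and $V_a(Z|t)$ be the mean and covariance matrix of the $Z_j(t)$ under weights proportional to $Y_j(t)\exp\{a^TZ_j(t)\}$. The residuals of a candidate are
\[
r_\alpha(t_i)=\mathcal Z(t_i)-E_{\alpha(t_i)}(Z|t_i).
\]
The following assumptions are in force everywhere, and ``model'' always means one that satisfies them.
\begin{enumerate}[A.]
\item (Moments). $Z^*=\sup_t|Z(t)|$ satisfies $\EE e^{cZ^*}<\infty$ for all $c$.
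\item (Follow--up). $\PP(Y(\tau)=1)>0$ and $\PP(\delta=1)>0$.
\item (Non--degeneracy). For each $t$, the law $P_t$ of $Z(t)$ given $Y(t)=1$ is not concentrated on a hyperplane.
\end{enumerate}

Let $P_{t,a}(dz)\propto e^{a^Tz}P_t(dz)$ be the tilted law, with mean $e(a,t)$ and covariance matrix $v(a,t)$. Then $\partial e/\partial a=v$ is positive definite, so $e(\cdot,t)$ is injective. For $|a|\le\kappa$,
\begin{equation}\label{lower}
\EE\{Y(t)e^{a^TZ(t)}\}\ge\EE\{Y(\tau)e^{-\kappa Z^*}\}>0,
\end{equation}
so $e$ and $v$ are bounded on $\{|a|\le\kappa\}\times[0,\tau]$.

Let $G$ be the law of $X$ given $\delta=1$, and let $\|\cdot\|$ be the norm of $L^2(G)$. Taking expectations of integrals against the counting process, we see from (\ref{model}) that $G$ has density proportional to $\lambda_0(t)\EE\{Y(t)e^{\beta(t)^TZ(t)}\}$ and that
\begin{equation}\label{law}
\PP\{X\in dt,\ Z(X)\in dz\mid\delta=1\}=P_{t,\beta(t)}(dz)\,G(dt).
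\end{equation}
``Almost every $t$'' refers to $G$, and candidates that agree almost everywhere are identified in statements about limits.

\subsection{Uniform Convergence}

All the coefficients below are made from averages of the form
\[
\Phi_n(\alpha)=\frac1{k_n}\sum_{i=1}^{k_n}\varphi\{\alpha(t_i),r_\alpha(t_i),r_0(t_i)\}.
\]

\begin{theorem}\label{thlln}
Let $\varphi(a,x,y)$ be continuously differentiable. If $Z$ is unbounded, suppose also that for each $\kappa$ there is a $K$ with $|\varphi|+|\nabla\varphi|\le Ke^{K(|x|+|y|)}$ for $|a|\le\kappa$. Then, for every candidate, $\Phi_n(\alpha)$ converges almost surely to
\[
\Phi(\alpha)=\iint\varphi\{\alpha(t),\,z-e(\alpha(t),t),\,z-e(0,t)\}\,P_{t,\beta(t)}(dz)\,G(dt).
\]
Moreover, $\sup_{\alpha\in\Vk}|\Phi_n(\alpha)-\Phi(\alpha)|\to0$ almost surely for every $\kappa$.
\end{theorem}

The proof is in Appendix \ref{aplln}. Uniformity allows candidates that are chosen after looking at the data.

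It also covers the rank time scale of \citet{CO}. A function $b$ of bounded variation on that scale is the random candidate $b\circ G_n$, where $G_n$ is the empirical distribution function of the $t_i$. These candidates lie in a fixed $\Vk$. Since $G$ is continuous and $b$ has countably many jumps, they converge almost everywhere to $b\circ G$. Hence $\Phi_n(b\circ G_n)\to\Phi(b\circ G)$, and we may stay on the original scale.

\subsection{Models with Prescribed Risk Sets}

The next result, proved in Appendix \ref{apreal}, supplies models in which the limits are easy to compute.

\begin{proposition}\label{real}
Let $P$ and $P'$ be laws on $\R^p$ having all exponential moments and not concentrated on a hyperplane. Let $\tau=1$ and $0<s\le1$. For every bounded measurable $\beta$ there is a model with effect $\beta$ in which $P_t=P$ for $t\le s$, $P_t=P'$ for $t>s$, and $G$ has density proportional to $e^{-t}$. If $P$ and $P'$ have finite support, then $Z$ takes finitely many values.
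\end{proposition}

\section{FIT AND PREDICTION WITH SEVERAL COVARIATES}

\subsection{The Maximizers of the $R^2$ Coefficient}

In this subsection $p\ge2$, and neither $\beta$ nor the candidates vanish almost everywhere. The coefficient of \citet{CO} is
\begin{equation}\label{R2}
R^2(\alpha)=1-\frac{\sum_i\{\alpha(t_i)^Tr_\alpha(t_i)\}^2}{\sum_i\{\alpha(t_i)^Tr_0(t_i)\}^2}.
\end{equation}
Put $v(t)=v(\beta(t),t)$ and $m(t)=e(\beta(t),t)-e(0,t)$. By Theorem \ref{thlln}, $R^2(\alpha)$ converges almost surely to
\begin{equation}\label{rho}
\rho(\alpha)=1-\frac{\int Q^1_t(\alpha(t))\,G(dt)}{\int Q^0_t(\alpha(t))\,G(dt)},
\end{equation}
where
\begin{align*}
Q^1_t(a)&=a^Tv(t)a+[a^T\{e(\beta(t),t)-e(a,t)\}]^2,\\
Q^0_t(a)&=a^Tv(t)a+\{a^Tm(t)\}^2.
\end{align*}
We call $\rho(\beta)$ the explained variation. The conjecture is that $\arg\max\rho=\beta$.

The answer involves the squared Mahalanobis distance between the subjects who fail and those at risk,
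\[
d(t)=m(t)^Tv(t)^{-1}m(t),\qquad d^*=\operatorname*{ess\,sup}_t d(t)\in(0,\infty].
\]
When $\beta(t)\ne0$, let $\gamma(t)$ be the unique non--zero multiple of $v(t)^{-1}m(t)$ such that $\gamma(t)^Te(\gamma(t),t)=\gamma(t)^Te(\beta(t),t)$.

\begin{theorem}\label{thmax}
The vector $\gamma(t)$ is well defined, and
\[
\sup_\alpha\rho(\alpha)=1-\frac1{1+d^*}.
\]
A candidate attains the supremum if and only if $d(t)=d^*$ and $\alpha(t)=\gamma(t)$ for almost every $t$ with $\alpha(t)\ne0$. In particular, $\beta$ is a maximizer if and only if, for almost every $t$ with $\beta(t)\neq0$,
\begin{equation}\label{cond}
d(t)=d^*\qquad\text{and}\qquad v(t)\beta(t)\ \text{is parallel to}\ m(t).
\end{equation}
There is no model in which $\beta$ is the only maximizer.
\end{theorem}

The proof is in Appendix \ref{apmax}. In (\ref{R2}) the candidate both makes the predictions and decides how their errors are weighted. It can therefore gain by giving weight only to the times at which discrimination is easiest, and by turning toward the linear discriminant direction $v(t)^{-1}m(t)$. The following corollary separates these two mechanisms.

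\begin{corollary}\label{cor}
\begin{enumerate}[(i)]
\item In the homoscedastic case $v(a,t)\equiv\Sigma$, the effect $\beta$ is a maximizer if and only if $\beta(t)^T\Sigma\beta(t)$ is almost everywhere constant on $\{\beta\ne0\}$.
\item Fix a law $P$, and consider the models with $P_t\equiv P$ and constant $\beta\ne0$. The true effect is a maximizer in all of them if and only if $P$ is elliptically symmetric.
\end{enumerate}
\end{corollary}

Homoscedastic models exist for every $\beta$, by Proposition \ref{real} with $P$ normal. So homoscedasticity does not rescue the conjecture. Nor does the assumption of proportional hazards.

\begin{theorem}\label{thph}
Suppose that $Z$ is bounded and fixed in time, that $\beta\neq0$ is constant, and that $C$ is independent of $(T,Z)$. Then, for almost every changepoint $t_0$,
\[
\max\big[\rho\{\beta I(t\le t_0)\},\ \rho\{\beta I(t>t_0)\}\big]>\rho(\beta),
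\]
and $\varepsilon\mapsto\rho[\{1+\varepsilon I(t\le t_0)\}\beta]$ has a non--zero derivative at $\varepsilon=0$.
\end{theorem}

The proof is in Appendix \ref{apph}. Suppose that the constant shape and the two truncated shapes are each fitted by partial likelihood. The model holds on each time window, so all three estimates converge to $\beta$ \citep{AG}. By Theorem \ref{thlln}, choosing the largest $R^2$ then discards the true model with probability tending to one.

One might hope to avoid this by comparing only constant candidates, or by estimating the explained variation in another way. Neither works. Call a statistic $S_n(\alpha)$ \emph{index--based} if it depends on the data only through $X_i$, $\delta_i$ and the paths $\alpha(\cdot)^TZ_i(\cdot)$, $i\le n$.

\begin{theorem}\label{thnone}
For each $\varepsilon>0$ there is a proportional hazards model, with two independent binary covariates fixed in time and $\beta=(a,b)$, $a,b>0$, such that
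\[
\rho(\beta)<\varepsilon\qquad\text{and}\qquad\rho\{(a,0)\}>1-\varepsilon.
\]
Moreover, let $S_n$ be any index--based statistic such that $S_n(\beta)\to\rho(\beta)$ in probability in every model. In the model above there is a candidate $\tilde\alpha$ for which $S_n(\tilde\alpha)$ converges in probability to a limit greater than $1-\varepsilon$.
\end{theorem}

The proof is in Appendix \ref{apnone}. Omitting a true prognostic factor can thus raise the explained variation from nearly $0$ to nearly $1$. A remedy must either use more than the index or estimate a different quantity.

\subsection{Two Coefficients Maximized by the True Effect}

We give one remedy of each kind. From here on $p\ge1$, and $\beta$ and the candidates may vanish.

\begin{definition}
For a fixed positive definite matrix $W$, let
\[
R^2_W(\alpha)=1-\frac{\sum_ir_\alpha(t_i)^TWr_\alpha(t_i)}{\sum_ir_0(t_i)^TWr_0(t_i)}.
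\]
Let also
\[
R^2_\ex(\alpha)=1-L_n(\alpha)^2,\qquad L_n(\alpha)=\frac1{k_n}\sum_{i=1}^{k_n}\exp\{-\alpha(t_i)^Tr_0(t_i)\}.
\]
\end{definition}

For $p=1$, $R^2_W$ is the univariate coefficient of \citet{CO}. The coefficient $R^2_\ex$ is index--based. It needs only the null residuals, which are computed once for all candidates, and $L_n$ is convex in $\alpha$. If a denominator vanishes, candidates are compared through the sum in the numerator.

Let $M_t(a)=\int\exp[a^T\{z-e(0,t)\}]P_t(dz)$. We measure the lack of fit of a candidate by
\begin{align*}
D_W(\alpha)&=\int\big|W^{1/2}\{e(\alpha(t),t)-e(\beta(t),t)\}\big|^2\,G(dt),\\
D_\ex(\alpha)&=\int\frac{M_t(\beta(t)-\alpha(t))-1}{M_t(\beta(t))}\,G(dt).
\end{align*}
Below, $\star$ stands for either $W$ or $\ex$.

\begin{theorem}\label{thpos}
For every candidate, $R^2_\star(\alpha)$ converges almost surely to $\rho_\star(\alpha)$, where
\begin{align*}
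\rho_W(\alpha)&=\frac{D_W(0)-D_W(\alpha)}{D_W(0)+\int\operatorname{tr}\{Wv(t)\}\,G(dt)},\\
\rho_\ex(\alpha)&=1-\{1-D_\ex(0)+D_\ex(\alpha)\}^2.
\end{align*}
\begin{enumerate}[(i)]
\item The limit $\rho_\star(\alpha)$ is a strictly decreasing function of $D_\star(\alpha)$, and $\beta$ is its unique maximizer.
\item Let $\hat\alpha_n$ maximize $R^2_\star$ over a set $\mathcal B_n\subset\Vk$, which may be infinite and may depend on the data. Then $D_\star(\hat\alpha_n)-\inf_{\mathcal B_n}D_\star\to0$ almost surely.
\item If also $\beta\in\mathcal B_n$ for all $n$, then $\|\hat\alpha_n-\beta\|\to0$ almost surely.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{appos}. So the conjecture becomes true, for the one--dimensional index, once the squared residual is replaced by an exponential.

That choice is forced. For continuously differentiable $f,g:\R^2\to\R$ with $g(x,y)>0$ whenever $y\ne0$, let
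\[
R^2_{f,g}(\alpha)=1-\frac{\sum_if\{\alpha(t_i)^Tr_\alpha(t_i),\,\alpha(t_i)^Tr_0(t_i)\}}{\sum_ig\{\alpha(t_i)^Tr_\alpha(t_i),\,\alpha(t_i)^Tr_0(t_i)\}}.
\]
The pair $f=x^2$, $g=y^2$ gives (\ref{R2}), and the pair $f=e^{-y}$, $g=1$ gives $1-L_n$.

\begin{theorem}\label{thuniq}
Fix $p\ge2$. Suppose that $\lim_nR^2_{f,g}(\alpha)\le\lim_nR^2_{f,g}(\beta)$ whenever $Z$ takes finitely many values and $\alpha$ and $\beta$ are step functions that vanish nowhere. Then $R^2_{f,g}$ is either a constant or a fixed, strictly increasing function of $R^2_\ex$.
\end{theorem}

The proof is in Appendix \ref{apuniq}. Every non--constant coefficient of this form for which the conjecture holds therefore ranks candidates exactly as $R^2_\ex$ does, in every sample.

\subsection{Selecting a Model in a Finite Sample}

The last result says how large a gain in fit must be in order to show up in the observed coefficient. It is new even for the original coefficient with $p=1$.

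\begin{theorem}\label{thrate}
Suppose that $|Z(t)|\le\kappa$ and $|\beta(t)|\le\kappa$ for all $t$. Suppose also that $\PP(Y(\tau)=1)$, $\PP(\delta=1)$ and all eigenvalues of all $v(0,t)$ are at least $1/\kappa$. There is a constant $K$, depending only on $p$, $\kappa$ and $W$, such that the following hold for every $n$.
\begin{enumerate}[(i)]
\item For all $\alpha\in\Vk$, $K^{-1}\|\alpha-\beta\|\le D_\star(\alpha)^{1/2}\le K\|\alpha-\beta\|$.
\item There is a random variable $\xi_n\geq 0$ with $\EE\xi_n\le Kn^{-1/3}$ such that, simultaneously for all $\alpha,\alpha'\in\Vk$,
\[
R^2_\star(\alpha)\ge R^2_\star(\alpha')\quad\Longrightarrow\quad D_\star(\alpha)^{1/2}\le D_\star(\alpha')^{1/2}+\xi_n.
\]
In particular, if $\beta\in\Vk$, a maximizer $\hat\alpha_n$ of $R^2_\star$ over $\Vk$ satisfies $\EE\|\hat\alpha_n-\beta\|\le K^2n^{-1/3}$.
\item Let $\kappa$ exceed a constant depending only on $p$. Then every estimator $\hat\beta_n$ has $\EE\|\hat\beta_n-\beta\|\ge K^{-1}n^{-1/3}$ in at least one such model with $\beta\in\Vk$.
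\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{aprate}; expectations are outer expectations where necessary. Maximizers over $\Vk$ exist by Helly's selection theorem. The implication in (ii) does not require $\beta\in\Vk$. However a list of candidates in $\Vk$ was obtained, the selected one is within $\xi_n$ of the best on the list, as measured by $D_\star^{1/2}$. By (iii), the order of $\xi_n$ cannot be reduced.

\section{TWO WORKED EXAMPLES}

Both examples use Proposition \ref{real} with $p=2$ and $P_t\equiv P$, and take $W$ to be the identity. Table \ref{tab} gives the limits, computed from the formulas of Section 3.

In the first example, $P$ is the law of two independent binary factors with prevalences $50\%$ and $1\%$, each with hazard ratio $10$. The original coefficient prefers to omit the rare factor. In the second, $P$ is standard normal, and $\beta(t)$ equals $(2,0)$ up to the median of $G$ and $(1,0)$ afterwards. The original coefficient prefers to ignore the late effect, since $4/5>17/22$. Both modified coefficients choose correctly in each case.

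\begin{table}[h]
\centering
\begin{tabular}{|l|l||c|c|c|}
\hline
Covariates & Candidate & $\rho$ & $\rho_W$ & $\rho_\ex$\\
\hline\hline
Binary & true effect & 0.59 & 0.51 & 0.71\\
 & common factor only & 0.67 & 0.49 & 0.67\\
 & rare factor only & 0.07 & 0.02 & 0.12\\
\hline
Normal & true effect & 0.77 & 0.56 & 0.86\\
 & early effect only & 0.80 & 0.44 & 0.68\\
\hline
\end{tabular}
\caption{Limits of the three coefficients.}\label{tab}
\end{table}

The square in the definition of $R^2_\ex$ puts it on a familiar scale. For two groups that are balanced in the risk sets, with constant log hazard ratio $a$, both $\rho_\ex(\beta)$ and the explained variation equal $\tanh^2(a/2)$. For normal risk sets with covariance $\Sigma$ and constant $\beta$, we have $\rho_\ex(\beta)=1-\exp(-\beta^T\Sigma\beta)$.

\section{DISCUSSION}

With several covariates, the coefficient (\ref{R2}) still describes a given index, but it should not be used to choose between models. The strategy of proposing shapes from a plot and comparing them by an $R^2$ is valid with either $R^2_W$ or $R^2_\ex$. The first agrees with the classical coefficient when $p=1$, but it depends on $W$ and on which covariates are recorded. The second depends on the covariates only through the index.

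The results have limits. Like $\rho$, the quantities $\rho_W$ and $\rho_\ex$ depend on the censoring, although their maximizer does not. Theorem \ref{thuniq} concerns functions of the two index residuals, and does not cover measures such as that of \citet{OXS}, which use the index of every subject at risk. Finally, Theorem \ref{thrate} is for bounded covariates and establishes optimality of the rate only. We make no claim of efficiency relative to the partial likelihood.

\appendix

\section{Proof of Theorem \ref{thlln}}\label{aplln}

In the appendices, $K$ denotes a constant that may change from line to line. We use three published results; ``VW'' refers to \citet{VW}.
\begin{enumerate}[(a)]
\item Averages of i.i.d.\ right--continuous processes with left--hand limits on a compact interval, with values in a separable Banach space and with integrable supremum norm, converge uniformly to their mean almost surely \citep[Theorem III.1]{AG}.
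\item For any law $G$, the monotone functions with values in $[0,1]$ are covered by at most $\exp(K/\varepsilon)$ brackets of $L^2(G)$--size $\varepsilon$, with $K$ universal (VW, Theorem 2.7.5).
\item A class with finite $L^1$ bracketing numbers at every size obeys the uniform strong law (VW, Theorem 2.4.1).
\end{enumerate}

Let $S^{(r)}(a,t)=n^{-1}\sum_jY_j(t)Z_j(t)^{\otimes r}e^{a^TZ_j(t)}$ for $r=0,1,2$, and let $s^{(r)}$ be its expectation. Apply (a), with time reversed, in the space of continuous functions of $a$ on $\{|a|\le\kappa\}$. Together with (\ref{lower}), this gives
\[
\eta_n=\sup_{t,\,|a|\le\kappa}|E_a(Z|t)-e(a,t)|\to0\quad\text{almost surely}.
\]
Define
\[
F_\alpha=\delta\,\varphi\{\alpha(X),\,Z(X)-e(\alpha(X),X),\,Z(X)-e(0,X)\}.
\]
Since $e$ and $v$ are bounded, candidates bounded by $\kappa$ satisfy
\begin{equation}\label{lip}
|F_\alpha|\le H,\qquad|F_\alpha-F_{\alpha'}|\le H\delta|\alpha(X)-\alpha'(X)|,\qquad H=Ke^{KZ^*}.
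\end{equation}
Let $\PP_n$ denote the sample average. Once $\eta_n\le1$, we have $|(k_n/n)\Phi_n(\alpha)-\PP_nF_\alpha|\le\eta_n\PP_nH$, which tends to zero. By (\ref{law}), $\EE F_\alpha=\PP(\delta=1)\Phi(\alpha)$, and $k_n/n\to\PP(\delta=1)$. The strong law gives the first claim.

Each component of $\alpha\in\Vk$ is a difference of two monotone functions bounded by $2\kappa$. By (b), $\Vk$ splits into at most $\exp(K/\varepsilon)$ parts, on each of which
\begin{equation}\label{parts}
|\alpha(t)-\alpha'(t)|\le w(t)\ \text{ for a function $w$ with }\|w\|\le\varepsilon.
\end{equation}
Choose one $\alpha$ in each part. The brackets $F_\alpha\pm H\delta w(X)$ cover the class and have $L^1$--size at most $2\varepsilon(\EE H^2)^{1/2}$. The second claim follows from (c). \qed

\section{Proof of Proposition \ref{real}}\label{apreal}

On $[0,s]$, choose $\lambda_0(t)$ so that $h_t(z)=\lambda_0(t)e^{\beta(t)^Tz}$ has $P$--integral one. Draw $Z(0)$ from $P$. Just after each point $u$ of an independent unit Poisson process, redraw $Z$ from the law $h_u(z)P(dz)$. Given the path, let $T$ have hazard $h_t(Z(t))$, and censor only at time $1$.

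Put $S(t)=\PP(T\ge t)$. Conditioning on the last redraw shows that $\PP\{T\ge t,Z(t)\in dz\}$ has $P$--density
\[
e^{-t-\int_0^th_r(z)dr}+\int_0^tS(u)\,h_u(z)\,e^{-(t-u)-\int_u^th_r(z)dr}\,du.
\]
Integrating over $z$ gives a linear Volterra equation for $S$. Its kernel is at most one, so it has a unique bounded solution. If we substitute $S(u)=e^{-u}$, the display equals $e^{-t}$ for every $z$. Hence $S(t)=e^{-t}$ and $P_t=P$.

Just after time $s$, redraw $Z$ from $P'$ and continue in the same way with $P'$. Assumption A holds because $e^{cZ^*}$ is at most the sum of $e^{c|Z|}$ over all draws, and this sum has finite mean. \qed

\section{Proofs of Theorem \ref{thmax} and Corollary \ref{cor}}\label{apmax}

Since $e(\cdot,t)$ is injective, $d(t)>0$ exactly when $\beta(t)\ne0$. For such $t$, put $u=v(t)^{-1}m(t)$. The function $c\mapsto u^Te(cu,t)$ is continuous and strictly increasing on $\R$. As $c\to\infty$, it tends to the essential supremum of $u^Tz$ under $P_t$, which may be infinite. The number $u^Te(\beta(t),t)$ exceeds the value at $c=0$ by $d(t)$, and by Assumption C it is below the essential supremum. It is therefore reached at exactly one point $c(t)$, which is positive, and $\gamma(t)=c(t)u$. The function $c(t)$ is measurable, because $c(t)<x$ if and only if $u^Te(xu,t)>u^Te(\beta(t),t)$.

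By the Cauchy--Schwarz inequality, for all $t$ and $a$,
\begin{equation}\label{cs}
Q^0_t(a)\le\{1+d(t)\}\,a^Tv(t)a\le\{1+d(t)\}\,Q^1_t(a).
\end{equation}
Let $d(t)>0$ and $a\ne0$. The first inequality is an equality exactly when $a$ is parallel to $u$. The second is an equality exactly when $a^Te(a,t)=a^Te(\beta(t),t)$. Both are equalities exactly when $a=\gamma(t)$.

Integrating (\ref{cs}) gives $\rho(\alpha)\le1-1/(1+d^*)$. Since $Q^1_t(a)>0$ for $a\ne0$, equality holds exactly under the stated condition; it never holds if $d^*=\infty$. Conversely, let $0<d'<d^*$. For large $N$, the set $\mathcal T=\{t:d(t)>d',\ |\gamma(t)|\le N\}$ has positive measure, and the candidate $\gamma I_{\mathcal T}$ has $\rho\ge1-1/(1+d')$. This identifies the supremum.

The vector $a=\beta(t)$ always gives equality in the second part of (\ref{cs}). So $\beta(t)=\gamma(t)$ exactly when $\beta(t)$ is parallel to $u$, which gives (\ref{cond}). Finally, $G$ has no atoms, so some $t_0$ splits $\{\beta\ne0\}$ into two sets of positive measure. If $\beta$ is a maximizer, then $\beta I(t\le t_0)$ is a different one. This proves the theorem.

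In case (i) of the corollary, $m(t)=\Sigma\beta(t)$ and $d(t)=\beta(t)^T\Sigma\beta(t)$, so the claim is (\ref{cond}).

In case (ii), $d$ is constant, so only the second part of (\ref{cond}) matters. That condition is invariant under affine changes of $Z$, so we may assume that $P$ has mean zero and identity covariance. Let $\Psi$ be its cumulant generating function. The condition says that $\nabla^2\Psi(b)b$ is parallel to $\nabla\Psi(b)$ for all $b\ne0$. If $P$ is rotation invariant, both vectors are parallel to $b$.

Conversely, assume the condition. The curve $s\mapsto\nabla\Psi(sb)$, $s>0$, never vanishes and is parallel to its derivative, so its direction is constant. As $s\to0$, $\nabla\Psi(sb)/s\to b$. Hence $\nabla\Psi(b)$ is parallel to $b$, and $\Psi$ is constant on spheres, which are connected since $p\ge2$. Thus $P$ is rotation invariant. \qed

\section{Proof of Theorem \ref{thph}}\label{apph}

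Let $\eta=\beta^TZ$, a bounded non--constant variable whose range has length $\ell$. For $s\in\R$ and $u\in[0,1]$, let $\sigma^2(u,s)$ be its variance under weights proportional to $\exp(u\eta-se^\eta)$. Let $\mu(s)=\int_0^1\sigma^2(u,s)\,du$, which is the difference between its means at $u=1$ and $u=0$.

By independent censoring, $P_t$ is the law of $Z$ weighted by $\exp(-se^\eta)$, with $s=\Lambda_0(t)=\int_0^t\lambda_0$. For this $s$,
\[
Q^1_t(\beta)=\sigma^2(1,s),\qquad Q^0_t(\beta)=\sigma^2(1,s)\{1+\theta(s)\},\qquad\theta(s)=\frac{\mu(s)^2}{\sigma^2(1,s)}.
\]
The function $\theta$ is positive and real analytic on $\R$. The weighted law at $(u,s)$ has density at most $e^\ell$ relative to that at $(1,s)$. Hence $\sigma^2(u,s)\le e^\ell\sigma^2(1,s)$, and so $\theta(s)\le e^{2\ell}\sigma^2(1,s)$. As $s\to\infty$, the weighted law concentrates at the essential infimum of $\eta$, so $\theta(s)\to0$. Thus $\theta$ is not constant, and it takes each value at most countably often.

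Put $c=1-\rho(\beta)$ and
\[
\psi(t_0)=\int_0^{t_0}\{Q^1_t(\beta)-c\,Q^0_t(\beta)\}\,G(dt),\qquad\text{so that}\quad\psi(\tau)=0.
\]
The density of $G$ is at most $K\lambda_0$, so each level set of $\Lambda_0$ is $G$--null. The integrand is therefore non--zero for almost every $t$. An absolutely continuous function has zero derivative Lebesgue--almost everywhere on its zero set. It follows that the density of $G$ vanishes Lebesgue--almost everywhere on $\{\psi=0\}$, that is, $\psi(t_0)\ne0$ for almost every $t_0$.

If $\psi(t_0)<0$, the ratio in (\ref{rho}) is less than $c$ for $\beta I(t\le t_0)$. If $\psi(t_0)>0$, it is less than $c$ for $\beta I(t>t_0)$. Finally, $Q^j_t((1+\varepsilon)\beta)=(1+\varepsilon)^2Q^j_t(\beta)+O(\varepsilon^2)$ for $j=0,1$, uniformly in $t$. The derivative in the statement is thus $-2\psi(t_0)/\int Q^0_t(\beta)\,G(dt)$, which is not zero. \qed

\section{Proof of Theorem \ref{thnone}}\label{apnone}

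Take $\lambda_0=1$, censoring only at $\tau$, and $b>1$. Let the components $Z^1,Z^2\in\{0,1\}$ be independent, with
\[
\PP(Z^1=1)=\frac12,\qquad\PP(Z^2=1)=\frac1{1+(b-1)e^b}.
\]
The functions $Q^j_t$ are jointly continuous in $t$ and their argument. So, if $\alpha$ is continuous and $\alpha(0)\ne0$, then $\rho(\alpha)\to1-Q^1_0(\alpha(0))/Q^0_0(\alpha(0))$ as $\tau\to0$.

Under $P_{0,\beta}$ the components are independent, with means $q=e^a/(1+e^a)$ and $1/b$. When $\alpha(0)=(a,0)$, the limit is
\[
1-\frac{q(1-q)}{q(1-q)+(q-1/2)^2}=\tanh^2(a/2).
\]
For $\alpha=\beta$, we have $0<\beta^Tm(0)\le a/2+1$ and $\beta^Tv(0)\beta\ge b-1$. The limit is then at most $(a/2+1)^2/(b-1)$. Choosing $a$ large, then $b$ large, then $\tau$ small proves the first claim.

Given only $Z^1=z$, the hazard is $e^{az}w_z(t)$, where $w_z(t)=\EE(e^{bZ^2}\mid T\ge t,Z^1=z)$. These functions are positive and continuous, and $w_0(0)=w_1(0)$. Put
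\[
\tilde\alpha(t)=\big(a+\log\{w_1(t)/w_0(t)\},\ 0\big).
\]
Then $\tilde\alpha(0)=(a,0)$, so $\rho(\tilde\alpha)>1-\varepsilon$ for small $\tau$.

Form a second model by keeping $(X,\delta,Z^1)$ and replacing $Z^2$ with an independent coin toss. Its true effect is $\tilde\alpha$, with baseline $w_0$. In that model $S_n(\tilde\alpha)$ and $R^2(\tilde\alpha)$ have the same limit, by hypothesis. Both statistics are index--based, so each has the same distribution in the two models. Hence $S_n(\tilde\alpha)\to\rho(\tilde\alpha)$ in the first model as well. \qed

\section{Proof of Theorem \ref{thpos}}\label{appos}

Apply Theorem \ref{thlln} with $\varphi=x^TWx$ and with $\varphi=\exp(-a^Ty)$. In the first case,
\[
\Phi(\alpha)=\int\operatorname{tr}\{Wv(t)\}\,G(dt)+D_W(\alpha).
\]
In the second, $P_{t,\beta(t)}$ has $P_t$--density $\exp[\beta(t)^T\{z-e(0,t)\}]/M_t(\beta(t))$. Therefore
\[
\Phi(\alpha)=\int\frac{M_t(\beta(t)-\alpha(t))}{M_t(\beta(t))}\,G(dt)=\Phi(\beta)+D_\ex(\alpha),
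\]
where $\Phi(0)=1$ and $\Phi(\beta)=1-D_\ex(0)>0$. This gives the two limits.

The map $e(\cdot,t)$ is injective, and Jensen's inequality with Assumption C gives $M_t(a)>1$ for $a\ne0$. So $D_\star(\alpha)\ge0$, with equality only if $\alpha=\beta$ almost everywhere. This proves (i).

Maximizing $R^2_\star$ is the same as minimizing $\Phi_n$. Hence
\[
D_\star(\hat\alpha_n)-\inf_{\mathcal B_n}D_\star\le2\sup_{\Vk}|\Phi_n-\Phi|,
\]
which proves (ii).

For (iii), fix an outcome at which $D_\star(\hat\alpha_n)\to0$. By Helly's theorem, every subsequence has a further subsequence that converges pointwise to some $\alpha$. By dominated convergence, $D_\star(\alpha)=0$, so $\alpha=\beta$ almost everywhere and $\|\hat\alpha_n-\beta\|\to0$ along that subsequence. The whole sequence therefore converges. \qed

\section{Proof of Theorem \ref{thuniq}}\label{apuniq}

Since $a^T\{E_a(Z|t)-E_0(Z|t)\}\ge0$, only the values of $f$ and $g$ on $\{y\ge x\}$ enter the coefficient.

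\medskip\noindent{\it Step 1: from a ratio to a single loss.}
Let $P$ be a finitely supported law that is not concentrated on a hyperplane, and let $b\ne0$. Write $P_a$ for its tilts and $e(a)$ for their means. For $a\ne0$, let
\[
\bar f(a)=\int f\big[a^T\{z-e(a)\},\,a^T\{z-e(0)\}\big]P_b(dz),
\]
and define $\bar g(a)>0$ in the same way. Let $\mathcal C$ be the set of values of $\bar f(b)/\bar g(b)$ as $(P,b)$ varies.

Fix $c\in\mathcal C$, and let $(P',b')$ give the value $c=f_1/g_1$, where $f_1$ and $g_1$ are the two integrals. Use Proposition \ref{real} with $(P,b)$ on $[0,s]$ and $(P',b')$ on $(s,1]$, and put $w=G([0,s])$. Apply the hypothesis to the candidate equal to $a$ on $[0,s]$ and to $b'$ afterwards:
\[
\frac{w\bar f(a)+(1-w)f_1}{w\bar g(a)+(1-w)g_1}\ \ge\ c_w:=\frac{w\bar f(b)+(1-w)f_1}{w\bar g(b)+(1-w)g_1}.
\]
This gives $\bar f(a)-c_w\bar g(a)\ge\bar f(b)-c_w\bar g(b)$. Letting $s\to0$ shows that $\bar f-c\bar g$ is minimal at $b$.

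Put $h(y,J)=(f-cg)(y-J,y)$. For a centered random variable $U$ with finitely many values, let $\mathcal J(U)=\EE(Ue^U)/\EE e^U$. We claim that, for every centered pair $(U,V)$ with finitely many values and $U$ non--constant,
\begin{equation}\label{star}
s\mapsto\EE\big[e^U\,h\{U+sV,\ \mathcal J(U+sV)\}\big]\quad\text{is minimal at }s=0.
\end{equation}
To see this, let $P$ be the law of $(U,V+\varepsilon\sigma_2,\sigma_3,\dots,\sigma_p)$, where the $\sigma_j$ are fair random signs, independent of each other and of $(U,V)$. Take $b=(1,0,\dots,0)$ and $a=(1,s,0,\dots,0)$, and let $\varepsilon\to0$.

\medskip\noindent{\it Step 2: a supply of laws.}
For $J>0$, put $\psi(y)=(y,(y-J)e^y)$. Let $\mathcal P_J$ be the set of finitely supported laws of $U$ such that $\EE\psi(U)=0$ and the support contains $J-1$ and $J$. For these laws, $\EE U=0$ and $\mathcal J(U)=J$.

Every finite set $S\supset\{J-1,J\}$ lies in the support of a member of $\mathcal P_J$. Indeed, $\psi(J/2)$ lies in the open fourth quadrant, while the directions of $\psi(-N)$ and $\psi(N)$ tend to $(-1,0)$ and $(0,1)$. For large $N$, every vector of $\R^2$ is thus a non--negative combination of these three. Write $-\sum_{y\in S}\psi(y)$ in this way, add a unit mass at each point of $S$, and normalize the weights.

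\medskip\noindent{\it Step 3: the first--order condition.}
Let $U$ have a law in $\mathcal P_J$. The derivative of $\mathcal J(U+sV)$ at $s=0$ is $\EE\{V(1+U-J)e^U\}/\EE e^U$. With subscripts denoting partial derivatives, (\ref{star}) gives
\begin{equation}\label{foc}
\EE\big[Ve^U\{h_y(U,J)+\mu(1+U-J)\}\big]=0,\qquad\mu=\frac{\EE\{e^Uh_J(U,J)\}}{\EE e^U}.
\end{equation}
Here $V$ can be any centered function of $U$. Hence, for some constant $A$,
\[
h_y(y,J)+\mu(1+y-J)=-Ae^{-y}
\]
on the support of $U$. Taking $y=J-1$ and then $y=J$ shows that $A$ and $\mu$ depend only on $J$, and not on the law. By Step 2 the identity holds for all real $y$. Integrating,
\begin{equation}\label{form}
h(y,J)=A(J)e^{-y}-\tfrac12\mu(J)(1+y-J)^2+B(J).
\end{equation}
The functions $A$, $B$ and $\mu$ are continuously differentiable, because they are obtained in turn from $h(J-2,J)-h(J,J)$, $h(J-1,J)$ and $h(J,J)$.

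\medskip\noindent{\it Step 4: the coefficients are constant.}
Substitute (\ref{form}) into the formula for $\mu$ in (\ref{foc}), and use $\EE\{e^U(1+U-J)\}=\EE e^U$. This gives $\EE\chi(U)=0$ for every law in $\mathcal P_J$, where
\[
\chi(y)=A'(J)-\tfrac12\mu'(J)(1+y-J)^2e^y+B'(J)e^y.
\]
By Step 2, choose such a law on whose support the five functions $1$, $y$, $e^y$, $ye^y$, $y^2e^y$ are linearly independent. Add to it any small signed measure $\nu$ on that support with $\int\psi\,d\nu=0$. After normalization the result is still in $\mathcal P_J$, so $\int\chi\,d\nu=0$. Thus, on the support, $\chi$ is a linear combination of $y$ and $(y-J)e^y$. Linear independence forces $A'(J)=\mu'(J)=B'(J)=0$.

\medskip\noindent{\it Step 5: the second--order condition.}
Fix $y\in\R$ and $J>0$, and take a law in $\mathcal P_J$ with an atom at $y$. Let $V=\sigma I(U=y)$, where $\sigma$ is an independent fair sign. Put $q=e^y\PP(U=y)/\EE e^U>0$. A Taylor expansion gives
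\[
\mathcal J(U+sV)=J+\tfrac12s^2q(2+y-J)+o(s^2).
\]
The function in (\ref{star}), divided by $\EE e^U$, therefore differs from its value at zero by
\[
\tfrac12s^2q\{h_{yy}(y,J)+\mu(2+y-J)\}+o(s^2).
\]
By (\ref{form}), the expression in braces is $Ae^{-y}+\mu(1+y-J)$. It must be non--negative for all $y$ and all $J>0$. Letting $y\to\infty$ gives $\mu\ge0$, and letting $J\to\infty$ gives $\mu\le0$. Hence $f-cg=Ae^{-y}+B$ on $\{y>x\}$, and by continuity on $\{y\ge x\}$.

\medskip\noindent{\it Step 6: conclusion.}
Suppose first that $\mathcal C=\{c\}$. Then, for all $(P,b)$,
\[
0=\bar f(b)-c\bar g(b)=A/M(b)+B,
\]
where $M$ is the centered moment generating function of $P$. Since $M(b)$ is not constant, $A=B=0$. So $f=cg$ and the coefficient is constant.

Otherwise, apply Step 5 to two different values of $c$. It follows that $f$ and $g$ are both linear combinations of $1$ and $e^{-y}$, so that
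\[
R^2_{f,g}=1-\frac{A_1L_n+B_1}{A_2L_n+B_2}.
\]
The positivity of $g$ makes $A_2$ and $B_2$ non--negative and not both zero. This function of $L_n>0$ is therefore constant or strictly monotone. By Theorem \ref{thpos}, the limit of $L_n$ has a strict minimum at $\beta$, so the hypothesis excludes a strictly increasing function. A strictly decreasing function of $L_n$ is a strictly increasing function of $R^2_\ex$. \qed

\section{Proof of Theorem \ref{thrate}}\label{aprate}

\noindent{\it Part (i).}
For $|a|\le\kappa$, the density of $P_{t,a}$ relative to $P_t$ lies between $e^{-2\kappa^2}$ and $e^{2\kappa^2}$. The eigenvalues of $v(a,t)$ therefore lie in $[1/K,K]$. Since
\[
e(a,t)-e(b,t)=\Big\{\int_0^1v(b+s(a-b),t)\,ds\Big\}(a-b),
\]
the claim follows for $D_W$. For $D_\ex$, note that $1\le M_t(\beta(t))\le K$. Also, $M_t(a)-1$ is the $P_t$--mean of $e^x-1-x$ at $x=a^T\{z-e(0,t)\}$. On a bounded interval, $e^x-1-x$ lies between $x^2/K$ and $Kx^2$, and the claim follows.

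\medskip\noindent{\it Part (ii).}
Take $\varphi$ as in Appendix \ref{appos}, keep the notation of Appendix \ref{aplln}, and put $\varepsilon_n=n^{-1/3}$. We use Lemma 3.4.2 of VW. It states that a class of functions $f$ with $\EE f^2<u^2$ and $|f|\le K$ satisfies
\[
\EE\sup_f|\PP_nf-\EE f|\le\frac{K\mathcal I(u)}{\sqrt n}\Big\{1+\frac{\mathcal I(u)}{u^2\sqrt n}\Big\},
\]
where $\mathcal I(u)=\int_0^u\{1+\log N(\varepsilon)\}^{1/2}d\varepsilon$ and $N(\varepsilon)$ is the $L^2$ bracketing number.

Let $f_\alpha$ be either $F_\alpha-F_\beta$ or $\delta|\alpha(X)-\beta(X)|^2$, with $\alpha\in\Vk$. Here $H$ is bounded. By (\ref{lip}) and (\ref{parts}), both classes are uniformly bounded, satisfy $\EE f_\alpha^2\le K\|\alpha-\beta\|^2$, and have $\log N(\varepsilon)\le K/\varepsilon$. Hence, for $u\ge\varepsilon_n$,
\[
\EE\sup_{\|\alpha-\beta\|\le u}|\PP_nf_\alpha-\EE f_\alpha|\le K\Big(\sqrt{\frac un}+\frac1{nu}\Big)\le2K\sqrt{\frac un}.
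\]
Let $\Gamma$ be the supremum, over both classes, of $|\PP_nf_\alpha-\EE f_\alpha|/(\|\alpha-\beta\|+\varepsilon_n)$. Summing over $u=2^j\varepsilon_n$, $j\ge0$, gives
\[
\EE\Gamma\le K\sum_{j\geq0}2^{-j/2}(n\varepsilon_n)^{-1/2}\le K\varepsilon_n.
\]
From now on write $u=\|\alpha-\beta\|$. The second class gives
\begin{equation}\label{empnorm}
\PP_n\,\delta|\alpha(X)-\beta(X)|^2\le u^2+\Gamma(u+\varepsilon_n)\le(u+\varepsilon_n+\Gamma)^2.
\end{equation}

Next we control the error in the risk set moments. Let
\[
\Delta(t)=\sup_{|a|\le\kappa}\big\{|E_a(Z|t)-e(a,t)|+|V_a(Z|t)-v(a,t)|\big\},\qquad\Delta_n^2=\frac1n\sum_{i=1}^n\Delta(X_i)^2.
\]
For a multi--index $\nu$ of degree $k$, consider $n^{-1}\sum_jY_j(t)Z_j(t)^\nu-\EE\{Y(t)Z(t)^\nu\}$ at $t=X_i$. Its $L^2$ norm is at most $3\kappa^kn^{-1/2}$, because the subjects $j\ne i$ are independent of $X_i$. Expanding $e^{a^Tz}$ in a power series then shows that $\sup_{|a|\le\kappa}|S^{(r)}(a,X_i)-s^{(r)}(a,X_i)|$ has $L^2$ norm at most $Kn^{-1/2}$, for $r=0,1,2$. Now
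\[
\frac{S^{(r)}}{S^{(0)}}-\frac{s^{(r)}}{s^{(0)}}=\frac1{s^{(0)}}\Big\{S^{(r)}-s^{(r)}-\frac{S^{(r)}}{S^{(0)}}\big(S^{(0)}-s^{(0)}\big)\Big\},
\]
and both $1/s^{(0)}$ and $S^{(r)}/S^{(0)}$ are bounded at $t=X_i$. Hence $\EE\Delta_n^2\le K/n$.

For both choices of $\varphi$, and for $|z|\le\kappa$, the function
\[
a\mapsto\varphi\{a,z-E_a(Z|t),z-E_0(Z|t)\}-\varphi\{a,z-e(a,t),z-e(0,t)\}
\]
has gradient of norm at most $K\Delta(t)$ on $\{|a|\le\kappa\}$, since $\partial E_a/\partial a=V_a$. By the mean value theorem, the Cauchy--Schwarz inequality and (\ref{empnorm}),
\[
\Big|\frac{k_n}n\{\Phi_n(\alpha)-\Phi_n(\beta)\}-\PP_n(F_\alpha-F_\beta)\Big|\le K\Delta_n(u+\varepsilon_n+\Gamma).
\]
Moreover, $\PP_n(F_\alpha-F_\beta)$ is within $\Gamma(u+\varepsilon_n)$ of its mean $\PP(\delta=1)D_\star(\alpha)$. By part (i), $u\le KD_\star(\alpha)^{1/2}$. So, with $\zeta=K(\varepsilon_n+\Gamma+\Delta_n)$ for a large enough $K$, all $\alpha\in\Vk$ satisfy
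\[
\Big|\frac{k_n\{\Phi_n(\alpha)-\Phi_n(\beta)\}}{n\PP(\delta=1)}-D_\star(\alpha)\Big|\le2\zeta D_\star(\alpha)^{1/2}+\zeta^2.
\]
Suppose that $R^2_\star(\alpha)\ge R^2_\star(\alpha')$, and put $x=D_\star(\alpha)^{1/2}$ and $x'=D_\star(\alpha')^{1/2}$. The last display gives $(x-\zeta)^2\le(x'+\zeta)^2+2\zeta^2$, and so $x\le x'+4\zeta$. Take $\xi_n=4\zeta$. The bound for $\hat\alpha_n$ follows from part (i) with $\alpha'=\beta$.

\medskip\noindent{\it Part (iii).}
Let $Z$ be fixed in time and uniform on $\{-1,1\}^p$. Take $\lambda_0=1$ and $\tau=1$, with no other censoring. Divide $[0,1]$ into $N=\lceil n^{1/3}\rceil$ equal intervals $I_j$, and put $h=c/N$ with $0<c\le1$. For $\omega\in\{0,1\}^N$, let $\beta_\omega(t)=(h\omega_j,0,\dots,0)$ on $I_j$.

All hazards lie in $[1/e,e]$. So, for large $\kappa$, these models satisfy the hypotheses and have $\beta_\omega\in\Vk$. The density of $G$ is bounded below by an absolute constant.

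Suppose that $\omega$ and $\omega'$ differ only at $j$, and let $\lambda,\lambda'$ be their hazards. The Kullback--Leibler divergence between the laws of the sample is
\[
n\,\EE_\omega\int_{I_j}Y(t)\{\lambda\log(\lambda/\lambda')-\lambda+\lambda'\}\,dt\le\frac{Knh^2}N\le Kc^2.
\]
For a small absolute constant $c$, Pinsker's inequality bounds their total variation distance by $1/2$. Assouad's lemma \citep[Theorem 2.12]{Tsy} then states that, for any estimator $\hat\omega$, the number $N'$ of wrong coordinates has $\EE_\omega N'\ge N/4$ for some $\omega$.

Given $\hat\beta_n$, let $\beta_{\hat\omega}$ be a nearest member of the family in $L^2(dt)$. By the triangle inequality, the $L^2(dt)$ distance from $\hat\beta_n$ to $\beta_\omega$ is at least
\[
\tfrac12h(N'/N)^{1/2}\ge\tfrac12hN'/N.
\]
For some $\omega$, its mean is at least $h/8\ge cn^{-1/3}/16$. The lower bound on the density of $G$ completes the proof. \qed

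\end{document}
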